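# Spacings and counting statistics of the coagulation-diffusion process with a stochastic reset

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary state of the one-dimensional coagulation-diffusion process with a stochastic reset has so far been described through a single empty interval. Here the distance to the $k$-th neighbour and the number of particles in a window of length $L$ are analysed for arbitrary $k$. The exact tails of all spacing distributions are found, together with an infinite sequence of transitions in the reset rate. Beyond the nearest neighbour, a reset to uncorrelated particles also changes the short-distance exponents. The particle number obeys an explicit large-deviation law with the anomalous speed $L^{2/3}$, common to a wide class of reset configurations. Stretched-exponential tails of all orders are derived in the presence of a particle input.

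## 1 Introduction

A system which is sent back to its initial state at random times settles into a non-equilibrium stationary state. Evans and Majumdar [1] showed this for a diffusing particle, and many extensions have followed [2, 3]. When all particles of a large system are reset together, they share the time elapsed since the last reset. The resulting correlations have been worked out for independent Brownian particles [4] and for Dyson Brownian motion [5].

Durang, Henkel and Park (DHP) [6] introduced the reset into a reacting system, the *coagulation-diffusion process with a stochastic reset* (CDPR). Particles on a line have diffusion constant $D$ and react as $A+A\to A$. They may be injected at rate $\lambda$ per unit length. At rate $r$, the whole configuration is redrawn from a fixed reset distribution. With

$$\alpha^2=\frac{r}{2D},\qquad \beta^3=\frac{\lambda}{2D},\tag{1.1}$$

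DHP solved the equation for one empty interval and obtained the density $\rho$ and the inter-particle distribution function (IPDF). For $\beta=0$ and a reset to uncorrelated particles of density $c$, the IPDF decays at the rate $\min(\alpha,c)$. They concluded that the reset acts mainly at large distances. The later extension to the Bethe lattice [7] also uses a single empty interval.

Much more is known without reset and input. The probability of several empty intervals is a Pfaffian [8, 9], and the joint laws of consecutive gaps follow from it or from determinants [10, 11]. The generating function of the particle number in a long window was found asymptotically by Derrida and Zeitak [12], and rigorously by FitzGerald, Tribe and Zaboronski [13]. We shall use these results. With input, the nearest-neighbour law is known [14], but we know of no Pfaffian formula.

Here we study two families of stationary observables. The first is the probability density $\mathcal D_k(x)$ of the distance from a particle to its $k$-th right neighbour. The second is

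$$Q_k(L)=P\big(N(L)<k\big),\tag{1.2}$$

where $N(L)$ is the number of particles in $(0,L)$. DHP treated $k=1$. To our knowledge, the results below for $k\ge2$ are new.

Section 2 describes the stationary state and gives two general bounds. In section 3 we find the exact behaviour of every $\mathcal D_k$ at large distances (table 1) and, for the uncorrelated reset, at small distances (eq. (3.9)). Section 4 derives the scaling form (4.3) of $Q_k(L)$ in the whole range $1\ll k\ll L$. The input is added in section 5, with the results (5.1)–(5.3). We conclude in section 6, and the bounds are proved in the appendix.

## 2 Model

### 2.1 Stationary state

We work in the continuum limit and measure time in units of $1/(2D)$. The particles are then standard Brownian motions, the reset rate is $\alpha^2>0$ and the input rate is $\beta^3$. We write $f\simeq g$ for $f/g\to1$, and $C$ for constants which may change from line to line.

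Let $P_t$ be the law at time $t$ of the process without reset, started from the reset distribution. The time since the last reset is exponentially distributed, so that the stationary law is [2]

$$P=\alpha^2\int_0^\infty dt\;e^{-\alpha^2t}\,P_t .\tag{2.1}$$

All particles can be transported by one coalescing Brownian flow, whose parts in disjoint time intervals are independent. This flow has a dual, made of coalescing Brownian paths which run backwards in time and never cross the forward paths [15].

Let $J$ be a union of $m$ disjoint intervals, of lengths $\ell_1,\dots,\ell_m$ and total length $|J|$. Let its end points follow the dual paths for a time $s$, and call the resulting set $J_s$. Then

$$P_t(J\text{ empty})=\Big\langle \exp\Big(-\beta^3\!\int_0^t|J_s|\,ds\Big)\,F(J_t)\Big\rangle ,\tag{2.2}$$

where $F(J)$ is the probability that the reset configuration has no particle in $J$. For one interval of length $x$ we write $F(x)$.

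DHP considered two reset distributions of density $c$.

- **(a)** Uncorrelated particles, with $F(J)=e^{-c|J|}$.
- **(b)** The state reached by coagulation-diffusion from the fully occupied line at time $1/(\pi c^2)$, with $F(x)=\operatorname{erfc}(\frac12\sqrt\pi\,cx)$.

We shall also admit any translation-invariant reset distribution which satisfies, for some $K\ge1$ and all $J$, one of the conditions

$$F(J)\le K^m e^{-c|J|}\qquad\text{for some }c>0,\tag{2.3}$$

$$F(J)\le K^m\exp\Big(-\sum_i\ell_i^{\,p}\Big)\qquad\text{for some }p>\tfrac32 .\tag{2.4}$$

The reset (a) satisfies (2.3). The reset (b) and randomly shifted periodic arrays satisfy (2.4), and hence (2.3) for every $c$. For (b), this is checked in the appendix.

### 2.2 Two general bounds

The first bound uses a smooth function $h(t,x)>0$, defined for $t,x\ge0$, such that

$$\partial_th\ge\partial_x^2h-\beta^3xh,\qquad h(t,0)\ge1,\qquad h(t,x+x')\le h(t,x)\,h(t,x'),\tag{2.5}$$

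and $F(J)\le\prod_ih(0,\ell_i)$. Suppose that $h\le H$, where $H$ is decreasing and log-concave in $x$. Then, for all integers $n\ge k$,

$$P_t\big(N(L)<k\big)\le\binom n{k-1}\,H\Big(t,\frac Lk-\frac Ln\Big)^k .\tag{2.6}$$

For $n=\lceil k/\varepsilon\rceil$ with $0<\varepsilon<1$, the binomial coefficient is at most $2^n\le C_\varepsilon^k$. Under (2.3) we may take $h=H=Ke^{\kappa^2t-\kappa x}$ with $0<\kappa\le c$, which gives

$$P_t\big(N(L)<k\big)\le C_\varepsilon^k\,\exp\big(k\kappa^2t-(1-\varepsilon)\kappa L\big).\tag{2.7}$$

The second bound holds for every reset distribution. Choose $w,T>0$ such that $\ell:=(L+4w)/k\ge4w$. Let $\gamma(s)$ be a smooth function which decreases from $\gamma(0)=\ell$ to $\gamma(T)=0$. Then

$$-\ln Q_k(L)\le\alpha^2(T+w^2)+k\left[\int_0^T\!\Big(\frac{\dot\gamma^2}4+\beta^3\gamma\Big)ds+C\Big(1+\frac T{w^2}\Big)+2\beta^3w^2\ell\right]\tag{2.8}$$

with an absolute constant $C$. Both bounds are uniform in $k$.

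## 3 Inter-particle distribution functions

In this section $\beta=0$, the order $k$ is fixed, and the reset is of type (a) or (b). We continue $F$ by $F(-y)=2-F(y)$, as in [6, 16]. The empty-interval probability under $P_t$ is then

$$E(t,x)=\int_{\mathbb R}dy\;g_t(x-y)F(y),\qquad g_t(x)=\frac{e^{-x^2/4t}}{\sqrt{4\pi t}} .$$

The intervals $(y_1,y_2),\dots,(y_{2k-1},y_{2k})$ are all empty with probability

$$U=\operatorname{Pf}\big[E(t,y_j-y_i)\big]_{1\le i<j\le2k}.\tag{3.1}$$

For (b), this is the formula of [8, 9] for the full line, at a shifted time. For (a), it holds at $t=0$ because $\operatorname{Pf}[e^{-c(y_j-y_i)}]=\prod_ie^{-c(y_{2i}-y_{2i-1})}$. It then holds at all times, since both sides solve the same heat equations with the same boundary values [9, 17].

Let $\omega$ be the density for finding consecutive particles at $0=x_0<x_1<\dots<x_k=x$. Following [10] and using (2.1),

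$$\omega=-\partial_{y_1}\partial_{y_3}\cdots\partial_{y_{2k-1}}\partial_{y_{2k}}U,\qquad
\rho\,\mathcal D_k(x)=\alpha^2\!\int_0^\infty\!dt\;e^{-\alpha^2t}\!\int dx_1\cdots dx_{k-1}\;\omega .\tag{3.2}$$

The derivatives are evaluated at $y_1=0$, $y_{2i}=y_{2i+1}=x_i$ and $y_{2k}=x$.

### 3.1 Large distances

With the scaling variable $v=\alpha/c$ and the amplitude

$$b_k(v)=v^2\int_0^\infty ds\;e^{-(v^2-k)s}\,\big(1+\operatorname{erf}\sqrt s\,\big)^{k-1},\tag{3.3}$$

the results to be derived are those of table 1.

**Table 1.** Asymptotic form of $\rho\,\mathcal D_k(x)$ for $x\to\infty$, without input.

| reset | range | $\rho\,\mathcal D_k(x)\simeq$ |
|---|---|---|
| (a) | $v^2<k$ | $4^{k-1}\,\dfrac{\alpha^2}{k}\,\Big(1-\dfrac{v^2}{k}\Big)^{-k}e^{-\alpha x/\sqrt k}$ |
| (a) | $v^2=k$ | $2^{k-2}\,c^2\,\dfrac{(cx)^k}{k!}\,e^{-cx}$ |
| (a) | $v^2>k$ | $b_k(v)\,c^2\,\dfrac{(cx)^{k-1}}{(k-1)!}\,e^{-cx}$ |
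| (b) | all $v$ | $4^{k-1}\,\dfrac{\alpha^2}{k}\,e^{v^2/\pi}\,e^{-\alpha x/\sqrt k}$ |

Write $E_j=(-\partial_x)^jE$ and $F_j=(-\partial_x)^jF$ for $j=0,1,2$. We call $\kappa>0$ *admissible* if $\kappa\le c$ in case (a); in case (b) every $\kappa>0$ is admissible. Then $|F_j(y)|\le C\min(1,e^{-\kappa y})$, and so

$$|E_j(t,x)|\le C\min\big(1,\;e^{\kappa^2t-\kappa x}\big)\qquad\text{for all real }x.\tag{3.4}$$

Each term of the Pfaffian is a pairing of the $y_i$. It defines a graph with $k$ edges on the sites $x_0,\dots,x_k$, and an edge of length $d$ carries a factor $\pm E_j(t,d)$. The two end sites have degree one and the others have degree two. The graph therefore consists of a path from $x_0$ to $x_k$, together with cycles or loops.

The steps of this path which go to the right have total length at least $x$. If there are $k$ of them, the graph is the *chain* $x_0,x_1,\dots,x_k$. In every other term there are at most $k-1$, and (3.4) bounds the term by $Ce^{(k-1)\kappa^2t-\kappa x}$. These other terms thus contribute to (3.2) at most

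$$O\big(x^{k-1}e^{-\kappa x}\big)\qquad\text{for every admissible }\kappa\text{ with }(k-1)\kappa^2<\alpha^2.\tag{3.5}$$

In a chain, either $y_{2i}$ is paired to the left and $y_{2i+1}$ to the right, or the reverse. The two choices have opposite signs in the Pfaffian. With $\ell_i=x_i-x_{i-1}$, the chains add up to

$$\omega_{\rm ch}=(-\partial_{\ell_1})(-\partial_{\ell_k})\prod_{i=1}^{k-1}\big(-\partial_{\ell_i}-\partial_{\ell_{i+1}}\big)\;\prod_{i=1}^kE(t,\ell_i).\tag{3.6}$$

This is a sum of $2^{k-1}$ products $\prod_iE_{j_i}(t,\ell_i)$, with $j_i\le2$ and $\sum_ij_i=k+1$. To evaluate them we use

$$e^{\kappa\ell-\kappa^2t}E_j(t,\ell)=\int_{\mathbb R}dy\;g_t(\ell-2\kappa t-y)\,e^{\kappa y}F_j(y).\tag{3.7}$$

*Reset (a) with $v^2<k$, and reset (b).* Put $\kappa_k=\alpha/\sqrt k$. We can choose $\kappa>\kappa_k$ in (3.5), so the other terms are $o(e^{-\kappa_kx})$.

We may also extend the integration of (3.6) to all real $\ell_i$ with $\sum_i\ell_i=x$. Indeed, if the negative $\ell_i$ add up to $-y$, the remaining ones, at most $k-1$ in number, add up to $x+y$. The integrand is then at most $Ce^{(k-1)\kappa^2t-\kappa(x+y)}$, and the error again obeys (3.5).

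Each product has now become a convolution. By (3.7) and $\alpha^2=k\kappa_k^2$, its contribution to (3.2) is

$$\alpha^2e^{-\kappa_kx}\int_{\mathbb R}dy\;\phi(y)\int_0^\infty dt\;g_{kt}(x-y-2k\kappa_kt).$$

Here $\phi$ is the convolution of the $k$ integrable functions $e^{\kappa_ky}F_{j_i}(y)$. The inner integral equals $\min(1,e^{2\kappa_k(x-y)})/(2k\kappa_k)$. By dominated convergence, the contribution is asymptotic to $\frac12\kappa_ke^{-\kappa_kx}\int\phi$.

Since $F_1$ is even, an integration by parts gives

$$\int_{\mathbb R}dy\;e^{\kappa_k y}F_j(y)=2\kappa_k^{\,j-1}W(\kappa_k),\qquad W(\kappa):=\int_0^\infty dy\;\cosh(\kappa y)F_1(y).$$

Hence $\int\phi=2^k\kappa_kW(\kappa_k)^k$. Adding the $2^{k-1}$ products, we find

$$\rho\,\mathcal D_k(x)\simeq4^{k-1}\,\kappa_k^2\,W(\kappa_k)^k\,e^{-\kappa_kx}.\tag{3.8}$$

One has $W=(1-\kappa^2/c^2)^{-1}$ for (a) and $W=e^{\kappa^2/(\pi c^2)}$ for (b). This gives the first and last lines of table 1.

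*Reset (a) with $v^2=k$.* We take $\kappa=c$ in (3.5) and (3.7). Times $t>2x/(kc)$ contribute only $O(x^{k-1}e^{-2cx})$. For the other times, put $\ell_i=xu_i$ and $t=xs$.

The function $e^{cy}F_j(y)$ is bounded, equals $c^j$ for $y>0$, and vanishes as $y\to-\infty$. So (3.7) is bounded, and it tends to $c^j$ for $u_i>2cs$ and to zero for $u_i<2cs$. The chains therefore give

$$\alpha^2\,2^{k-1}c^{k+1}x^ke^{-cx}\int_0^{1/(2ck)}ds\;\frac{(1-2cks)^{k-1}}{(k-1)!}.$$

This dominates (3.5) and equals the second line of table 1.

*Reset (a) with $v^2>k$.* Every term is now at most $Ce^{kc^2t-cx}$, which is integrable against $e^{-\alpha^2t}$. We may thus take the limit at fixed $t$ and fixed $u_i=\ell_i/x$.

A term survives only if its edges have total length exactly $x$. Its path then moves only to the right, and each skipped site carries a loop. A loop leaves the sign of the pairing unchanged and contributes $-E_1(t,0)=-ce^{c^2t}\operatorname{erfc}(c\sqrt t)$. A visited interior site contributes $2ce^{c^2t}$, by (3.6) and $E_j(t,\ell)\simeq c^je^{c^2t-c\ell}$. Summing over the two choices at each interior site,

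$$e^{cx}\omega\;\to\;c^{k+1}e^{kc^2t}\big(1+\operatorname{erf}(c\sqrt t)\big)^{k-1}.$$

Insertion into (3.2) gives the third line of table 1.

For $k=1$ and the reset (a), table 1 agrees with the exact result $\rho\mathcal D_1=\alpha^2c^2(e^{-\alpha x}-e^{-cx})/(c^2-\alpha^2)$ of DHP. For general $k$, the decay rate is $\min(c,\alpha/\sqrt k)$. Their transition at $v=1$ is thus the first of an infinite sequence, located at $v=\sqrt k$.

Independent gaps would give the rate $\min(c,\alpha)$ for every $k$. The slower decay has a simple interpretation: all $k$ gaps open during the same period without reset, whose cost $e^{-\alpha^2t}$ is paid only once. The minimum over $t$ of $\alpha^2t+k(x/k)^2/(4t)$ is indeed $\alpha x/\sqrt k$.

### 3.2 Small distances

Let $\tau_u$ be the first collision time of $k+1$ independent Brownian particles started at $0<u_1<\dots<u_{k-1}<1$. For $k=2$ one has $\langle\tau_u\rangle=u_1(1-u_1)$ [18]. Keeping only three particles shows that $\langle\tau_u\rangle\le\frac14$ for all $k\ge2$. We shall show that, for the reset (a), $k\ge2$ and $x\to0$,

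$$\rho\,\mathcal D_k(x)\simeq m_k\,\alpha^2\,(cx)^{k+1},\qquad m_k=\int du_1\cdots du_{k-1}\,\langle\tau_u\rangle,\qquad m_2=\frac16 .\tag{3.9}$$

Realise the reacting particles as a subset of free Brownian particles, by deleting one partner at each encounter of two survivors. The free particles at time $t$ form a Poisson process of density $c$, with independent Brownian histories.

Survivors have never met one another, a fact also exploited in [19]. Conversely, $k+1$ free particles which have never met certainly survive, and are consecutive, if no other free particle has visited the interval spanned by their paths. If this interval has length $Y$, the latter event has probability $\exp[-c(Y+2\sqrt{2t/\pi})]$. With $\tau$ the collision time of the histories ending at $x_0,\dots,x_k$, we obtain

$$c^{k+1}\Big\langle \mathbf 1_{\tau>t}\;e^{-c(Y+2\sqrt{2t/\pi})}\Big\rangle\le\omega\le c^{k+1}P(\tau>t).\tag{3.10}$$

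Put $x_i=xu_i$ and $t=x^2s$. As $x\to0$, both sides tend to $c^{k+1}P(\tau_u>s)$. This function is also an integrable majorant, so that (3.2) gives (3.9).

Without reset, $\mathcal D_k$ vanishes with the exponents $1,4,8,13$ for $k=1,2,3,4$ [10]. With the reset (a), these become $1,3,4,5$. The insensitivity to the reset at short distances, found by DHP, is therefore special to the nearest neighbour. Close triples come mainly from very recent resets.

## 4 Counting statistics

We keep $\beta=0$, allow any reset distribution obeying (2.3), and let $k$ grow with $L$.

Let $N^*(\ell)$ be the number of particles in $(0,\ell)$ at time $1$, for the process started from the full line. Its mean is $\ell/\sqrt\pi$. By scaling, the number in $(0,L)$ at time $t$ is distributed as $N^*(L/\sqrt t)$.

We use theorem 1 of [13], with the Gaussian density $g_1$ and the thinning parameter $1-e^{-\theta}$. It confirms the formula of [12] and states that, for each $\theta>0$,

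$$\ln\big\langle e^{-\theta N^*(\ell)}\big\rangle=-A(\theta)\,\ell+O(1),\tag{4.1}$$

$$A(\theta)=\frac1{4\sqrt\pi}\sum_{n=1}^\infty\frac{q^n}{n^{3/2}}+\mathbf 1_{\theta>\ln2}\,\sqrt{-\ln q},\qquad q=4e^{-\theta}(1-e^{-\theta}).\tag{4.2}$$

The function $A$ is concave by (4.1). It is analytic, because the square-root singularities at $\theta=\ln2$ cancel. Moreover, $A\simeq\theta/\sqrt\pi$ for $\theta\to0$ and $A\simeq\sqrt\theta$ for $\theta\to\infty$.

We shall show that, whenever $k\to\infty$ and $k/L\to0$,

$$-\ln Q_k(L)\simeq(\alpha L)^{2/3}\,I\!\left(\frac{k}{(\alpha L)^{2/3}}\right),\qquad I(\nu)=\max_{\theta>0}\left[3\Big(\frac{A(\theta)}2\Big)^{2/3}-\nu\theta\right].\tag{4.3}$$

The scaling function $I$ contains no parameter of the reset distribution. The limits of $A$ give

$$I(\nu)\simeq\nu^{-1/2}\quad(\nu\to0),\qquad I(\nu)\simeq\frac1{\pi\nu^2}\quad(\nu\to\infty).\tag{4.4}$$

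### 4.1 Independence of the reset distribution

Fix $\varepsilon,R>0$. We first establish that, once $k$ and $L/k$ are large enough, for all $t>0$

$$P\big(N^*(L/\sqrt t)<k\big)\le P_t\big(N(L)<k\big)\le P\big(N^*(L/\sqrt t)<(1+\varepsilon)k\big)+e^{-Rk}.\tag{4.5}$$

In the common flow, the particles descended from the reset configuration are a subset of those descended from the full line. This gives the left inequality.

For the right inequality, use (2.7) with its $\varepsilon$ equal to $\frac12$ and $\kappa=R'k/L$. For $t\le L^2/(R'k)^2$ this gives $P_t(N(L)<k)\le C^ke^{-R'k/2}$, which is below $e^{-Rk}$ for a large fixed $R'$.

For later times, let $\Delta$ be the number of particles of the full-line system in $(0,L)$ which are missing in the other system. If $\Delta\ge2j$, we can select $j$ missing particles, no two of them adjacent in the full-line system.

Divide $(0,L)$ into cells of length $\delta$, so small that no cell holds two particles. Start dual paths from the $2j$ ends of the selected cells. Any two of them enclose a particle, so they do not meet. In addition, the $j$ intervals which they bound at the initial time contain no particle of the reset configuration.

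Dual paths are independent until they meet. We drop the constraints between different cells and use (2.3). For $j$ given cells, the probability of the event just described is then at most

$$\left(K\int_0^\infty dy\,\big[g_t(y-\delta)-g_t(y+\delta)\big]e^{-cy}\right)^j\le\left(\frac{K\delta}{2\sqrt\pi\,c^2t^{3/2}}\right)^j,$$

since the square bracket is at most $(4\pi t)^{-1/2}\delta y/t$. There are at most $(L/\delta)^j/j!$ choices of cells. Fatou's lemma, for $\delta\to0$, gives

$$P(\Delta\ge2j)\le\left(\frac{CL}{j\,t^{3/2}}\right)^j .$$

For $j=\lfloor\varepsilon k/2\rfloor$ and $t\ge L^2/(R'k)^2$, the quantity in brackets is $O(k^2/L^2)$ and tends to zero. Hence $P(\Delta>\varepsilon k)\le e^{-Rk}$, which proves (4.5).

Because $P(N^*(L/\sqrt t)<k)$ increases with $t$, (2.1) and (4.5) imply, for any $t$,

$$Q_k(L)\ge e^{-\alpha^2t}\,P\big(N^*(L/\sqrt t)<k\big).\tag{4.6}$$

### 4.2 The scaling function

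Put $\Sigma=(\alpha L)^{2/3}$. By passing to subsequences, it is enough to consider the cases where $k/\Sigma$ tends to a positive number $\nu$, to infinity, or to zero.

*The case $k/\Sigma\to\nu$.* Markov's inequality and (4.1) give

$$P\big(N^*(\ell)<k'\big)\le C_\theta\,e^{\theta k'-A(\theta)\ell}.\tag{4.7}$$

Insert this into (4.5) and (2.1). The minimum over $t$ of $(1-\varepsilon)\alpha^2t+AL/\sqrt t$ is $3(1-\varepsilon)^{1/3}(A/2)^{2/3}\Sigma$, so that

$$Q_k(L)\le e^{-Rk}+\frac{C_\theta}{\varepsilon}\exp\Big[(1+\varepsilon)\theta k-3(1-\varepsilon)^{1/3}(A/2)^{2/3}\Sigma\Big].$$

As $R$, $\varepsilon$ and $\theta$ are arbitrary, $\liminf(-\Sigma^{-1}\ln Q_k)\ge I(\nu)$.

For the converse, let $\theta$ be the maximiser in (4.3), so that $A'(\theta)=\nu(A/2)^{1/3}$. In (4.6) take $\alpha^2t=\zeta\Sigma$ with $\zeta>(A/2)^{2/3}$. Then $\ell=L/\sqrt t=\Sigma/\sqrt\zeta$, and $k/\ell$ tends to $\nu\sqrt\zeta>A'(\theta)$.

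Now weight the law of $N^*(\ell)$ by $e^{-\theta N^*}$. Since $A$ is differentiable, $N^*(\ell)/\ell$ tends to $A'(\theta)$ in probability under the weighted law, as in the Gärtner–Ellis theorem [20]. Undoing the weight gives

$$-\ln P\big(N^*(\ell)<k\big)\le(A-\theta A')\,\ell+o(\ell).$$

Thus $\limsup(-\Sigma^{-1}\ln Q_k)\le\zeta+(A-\theta A')/\sqrt\zeta$. As $\zeta$ decreases to $(A/2)^{2/3}$, the right-hand side tends to $I(\nu)$.

*The case $k/\Sigma\to\infty$.* By (4.4), we must show that $-\ln Q_k\simeq\alpha^2t_*$, where $t_*=L^2/(\pi k^2)$. Note that $1\ll\alpha^2t_*\ll k$.

At $t=(1+\varepsilon)^2t_*$, the mean of $N^*(L/\sqrt t)$ is $k/(1+\varepsilon)$. Markov's inequality and (4.6) give

$$Q_k\ge\frac{\varepsilon}{1+\varepsilon}\,e^{-(1+\varepsilon)^2\alpha^2t_*}.$$

For $t\le t_*/(1+2\varepsilon)^2$, one has $L/\sqrt t\ge(1+2\varepsilon)\sqrt\pi\,k$. Using (4.5), and (4.7) with a small fixed $\theta$, we get $P_t(N(L)<k)\le e^{-\eta k}$ for some $\eta>0$. Therefore

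$$Q_k\le e^{-\eta k}+e^{-\alpha^2t_*/(1+2\varepsilon)^2},$$

and the first term is negligible. Letting $\varepsilon\to0$ proves the claim.

*The case $k/\Sigma\to0$.* We must show that $-\ln Q_k\simeq\alpha L/\sqrt k$, and now $k\ll L/\sqrt k$. Integrating (2.7) with $\kappa=(1-\varepsilon)\alpha/\sqrt k$ gives

$$Q_k\le C_\varepsilon^k\,e^{-(1-\varepsilon)^2\alpha L/\sqrt k}.$$

In (2.8), take $\gamma$ linear, $T=L/(2\alpha\sqrt k)$ and $w^2=\varepsilon T$. Then $w/\ell\to0$, and

$$-\ln Q_k\le\Big(1+\frac\varepsilon2+o(1)\Big)\frac{\alpha L}{\sqrt k}+C_\varepsilon k .$$

Letting $\varepsilon\to0$ completes the derivation of (4.3).

The last argument also applies to a fixed $k\ge\alpha^2/c^2$. The decay rate $\alpha/\sqrt k$ of section 3 therefore governs $Q_k$ for all reset distributions obeying (2.3).

At a fixed time, a finite relative deficit of particles has a cost proportional to $L$. With a reset, the system can instead wait for a time of order $L^{2/3}$, after which the window typically holds of order $L^{2/3}$ particles. Waiting and fluctuating then have comparable costs, and $I$ describes their best combination.

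## 5 Stochastic reset and input of particles

For $\beta>0$, the left and right ends of an empty interval feel opposite linear potentials in (2.2), and the derivation of (3.1) fails. The bounds of section 2.2 remain valid.

For every reset distribution obeying (2.4), we shall obtain

$$-\ln Q_k(L)\simeq\frac23\,\frac{(\beta L)^{3/2}}{\sqrt k}\qquad\text{whenever }k/L\to0,\tag{5.1}$$

and, more precisely for fixed $k$,

$$-\ln Q_k(L)=\frac23\,\frac{(\beta L)^{3/2}}{\sqrt k}+\alpha^2\sqrt{\frac{L}{\beta^3k}}+O(\ln L).\tag{5.2}$$

For the uncorrelated reset (a), one has instead

$$-\ln Q_k(L)\simeq cL\qquad\text{whenever }k/L\to0,\tag{5.3}$$

and the short-distance law (3.9) remains true.

### 5.1 Reset with rapidly decaying gaps

The Airy function is positive and decreasing on $[0,\infty)$. It is log-concave there, because $\mathrm{Ai}'(y)^2-y\,\mathrm{Ai}(y)^2=\int_y^\infty\mathrm{Ai}^2>0$. For $0\le\sigma\le\alpha^2$, the function

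$$h=H=K'e^{\sigma t}\,\frac{\mathrm{Ai}(\beta x+\sigma/\beta^2)}{\mathrm{Ai}(\sigma/\beta^2)}\tag{5.4}$$

therefore satisfies (2.5) if $K'\ge1$. Since $\ln\mathrm{Ai}(y)=-\frac23y^{3/2}+O(\ln y)$, condition (2.4) gives $F(J)\le\prod_ih(0,\ell_i)$ for a large $K'$ independent of $\sigma$.

Taking $\sigma=0$ and $n=\lceil k/\varepsilon\rceil$ in (2.6), we find

$$Q_k(L)\le C_\varepsilon^k\,\mathrm{Ai}\big((1-\varepsilon)\beta L/k\big)^k .$$

In (2.8), choose $w=1$ and

$$\gamma(s)=\ell\,(1-s/T)^2,\qquad T=\sqrt{\ell/\beta^3}.\tag{5.5}$$

The integral in (2.8) equals $\frac23(\beta\ell)^{3/2}$, and all other terms are $O(k\ell)$. Since $\ell\to\infty$, the two bounds prove (5.1).

For fixed $k$, take $\sigma=(\alpha^2-L^{-1/2})/k$ and $n=\lceil L^{3/2}\rceil$. The binomial coefficient in (2.6) and the time integral in (2.1) only give powers of $L$. Hence

$$\ln Q_k(L)\le k\ln\mathrm{Ai}\Big(\frac{\beta L}k+\frac{\alpha^2}{k\beta^2}+O(L^{-1/2})\Big)+O(\ln L).$$

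Expanding the logarithm gives one half of (5.2). The other half is a refinement of (2.8), given in the appendix.

With $\sigma=0$, all estimates on $P_t$ are uniform for large $t$. Eqs. (5.1) and (5.2) thus also hold for $\alpha=0$, where they extend the Airy tail of [14] to all orders $k$.

For the reset (b), DHP observed in their plots a cross-over to the Gaussian form of the reset distribution. Eq. (5.1) shows that this form cannot persist to arbitrarily large distances, for any $k$.

### 5.2 Reset to uncorrelated particles

The free particles of section 3.2 now form a Poisson process of density $c+\beta^3t$. Hence $P_t(N(L)=0)\ge e^{-(c+\beta^3t)L}$, and

$$Q_k(L)\ge\frac{\alpha^2e^{-cL}}{\alpha^2+\beta^3L}.$$

For the converse, put $h_0(x)=e^{-cx}+R\,\mathrm{Ai}(\beta x-1)$. The Airy function is positive on $[-1,\infty)$. For large $R$, we therefore have, for all $x\ge0$,

$$h_0''-\beta^3xh_0=(c^2-\beta^3x)e^{-cx}-R\beta^2\mathrm{Ai}(\beta x-1)\le0 .$$

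Also $e^{-cx}\le h_0\le K_1e^{-cx}$ for some $K_1$. So $h=K_1h_0$ satisfies (2.5), with $H=K_1^2e^{-cx}$. Now (2.6) gives $Q_k\le C_\varepsilon^ke^{-(1-\varepsilon)cL}$, which proves (5.3). Any input thus removes the transitions of table 1.

Finally, consider small distances. The lower bound in (3.10) holds with $c+\beta^3t$ in place of $c$ in the exponent, and its limit is unchanged.

The upper bound acquires terms in which some of the $k+1$ particles were injected, an age $a<t$ having the weight $\beta^3da$. Let $a\le a'$ be the two smallest ages. Survival requires $\tau>a$ and $\tau'>a'$, where $\tau'$ is the collision time of the histories of the $k\ge2$ older particles. Integration over $a$ gives at most

$$\beta^3x^2\big\langle\tau_u\,\mathbf 1_{\tau'_u>a'/x^2}\big\rangle .$$

This is $O(x^2)$ uniformly, and $o(x^2)$ for each $a'>0$. The remaining ages and $t$ have the finite total weight $\alpha^2\int dt\,e^{-\alpha^2t}(c+\beta^3t)^k$. By dominated convergence, the new terms contribute $o(x^{k+1})$ to $\rho\mathcal D_k$, and (3.9) is unchanged.

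## 6 Conclusions

We have extended the description of the stationary CDPR from one empty interval to spacings of every order and to the lower tail of the particle number. Three features appear which cannot be seen in the nearest-neighbour distribution.

1. Large gaps cluster. The decay rate $\alpha$ is reduced to $\alpha/\sqrt k$, and a reset to uncorrelated particles has a transition at every $\alpha/c=\sqrt k$.
2. The same reset controls the short distances for all $k\ge2$, with or without input.
3. Without input, the particle number has large deviations of speed $L^{2/3}$. Their scaling function is the same for all reset distributions obeying (2.3).

The tails with input were found without a Pfaffian formula, but their amplitudes remain undetermined. All results concern the continuum model, and we have not treated the range where $k$ is proportional to $L$.

## Appendix. Derivation of the bounds

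**Upper bound.** Let $\ell_i(s)$ be the lengths of the intervals of $J_s$, and define

$$V_s=\exp\Big(-\beta^3\int_0^s|J_{s'}|\,ds'\Big)\prod_ih\big(t-s,\ell_i(s)\big).$$

Between collisions of end points, the $\ell_i$ are independent diffusions with generator $\partial_x^2$. By the first condition in (2.5), $V$ is then a non-negative local supermartingale.

At a collision, either an interval closes or two intervals merge. By the other two conditions in (2.5), $V$ does not increase. Hence $\langle V_t\rangle\le V_0$, and (2.2) gives

$$P_t(J\text{ empty})\le\prod_ih(t,\ell_i).\tag{A.1}$$

This product bound is related to the negative correlations of coalescing walks found by Arratia [21].

Now divide $(0,L)$ into $n$ equal cells. If $N(L)<k$, some set of $k-1$ cells contains all the particles. The rest of the window consists of at most $k$ empty intervals, of total length at least $L-kL/n$. Since $H(t,0)\ge1$, we may add intervals of length zero to make their number $k$. Eq. (A.1), the log-concavity of $H$ and a sum over the sets of cells then give (2.6).

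For the full line and $\beta=0$, eq. (A.1) applies to the log-concave function $h=\operatorname{erfc}(x/(2\sqrt{t+\delta}))$. Letting $\delta\to0$ shows that the reset (b) obeys $F(J)\le\prod_iF(\ell_i)$, and hence (2.4).

**Lower bound.** Let $t\ge T+w^2$, and put $x_i=-2w+i\ell$ for $i=0,\dots,k$. We prescribe two events in disjoint time intervals, which are therefore independent.

*First stage.* For each $i\ge1$, start dual paths at time $t-w^2$ from $x_{i-1}+w$ and $x_i-w$. Construct them from independent Brownian motions, followed until they meet. With $f=(\ell-\gamma)/2$, write the displacements of these Brownian motions as $f+B$ and $-f+B'$. Require that $|B|,|B'|<w/2$ on $[0,T]$.

Both motions then stay in $(x_{i-1},x_i)$, so that different pairs do not interfere. Their separation is

$$G=\gamma-2w+Z,\qquad Z=B'-B.$$

It is at most $\gamma$ and is negative at $s=T$, so the two paths meet by then.

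The constraint on $B$ is symmetric. By the Cameron–Martin formula and Jensen's inequality, its probability is at least

$$\exp\Big(-\frac18\int_0^T\dot\gamma^2ds\Big)\,P\Big(\sup_{s\le T}|B_s|<\frac w2\Big)\ge\exp\Big(-\frac18\int_0^T\dot\gamma^2ds-C\Big(1+\frac T{w^2}\Big)\Big),$$

where $B$ denotes a standard Brownian motion on the left. The same holds for $B'$.

We also forbid injection between the paths before they meet, which has probability at least $\exp(-\beta^3\int_0^T\gamma\,ds)$ for each pair. All intervals $(x_{i-1}+w,x_i-w)$ are then empty at time $t-w^2$, whatever the initial configuration.

*Second stage.* During the remaining time $w^2$, require for each $i=0,\dots,k$ that the forward paths from $x_i\pm w$ stay in $(x_i-2w,x_i+2w)$ and meet. These zones are disjoint, and by scaling each requirement has a fixed positive probability. We also forbid injection in $(x_0-2w,x_k+2w)$, which has probability at least $e^{-2\beta^3w^2k\ell}$.

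Each of the $k-1$ inner zones now yields at most one particle. The two outer pairs keep all other particles out of $(0,L)$. Hence $N(L)<k$. Multiplying the probabilities and integrating (2.1) over $t\ge T+w^2$ gives (2.8).

**Refinement for fixed $k$.** Take (5.5) with $w=L^{-1/2}$. The probability of the second stage is then bounded away from zero. In the first stage, replace the constraint on each of $B$ and $B'$ by the three conditions

$$|B_s|\le\frac w2+\frac{\ell s}{4T},\qquad|B_T|\le\frac12,\qquad|B_{T-u}-B_T|\le\frac12+u\qquad(0\le s,u\le T),$$

and require in addition that $Z_T\le0$. Since $\ell s/(2T)\le f\le\ell/2$, the motions still stay in their own cell. They still meet, because $G_T<0$.

Under Wiener measure, the first condition has a probability bounded away from zero, because $w\ell/T$ is bounded away from zero. So has the third. The second has a probability of order $T^{-1/2}$.

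The Gaussian correlation inequality [22] states that symmetric convex events are positively correlated under a centred Gaussian measure. The three conditions thus hold together with probability at least $T^{-1/2}/C$. By symmetry, the condition $Z_T\le0$ costs a further factor $\frac12$.

Because $\dot f=\beta^3(T-s)$, the Cameron–Martin density of one pair is exactly

$$\exp\Big(-\frac14\int_0^T\dot\gamma^2ds+\beta^3\int_0^TZ\,ds\Big).$$

On the above event, $G_{T-u}\ge\beta^3u^2-2u-2-2w$, so that the negative part of $G$ has a bounded integral. The area between the two paths before they meet is therefore at most $\int_0^T(\gamma+Z)\,ds+C$.

In the product of the Cameron–Martin density and the probability of no injection, the terms in $Z$ cancel. Each pair thus succeeds with probability at least $T^{-1}e^{-\frac23(\beta\ell)^{3/2}}/C$. Including the factor $e^{-\alpha^2(T+w^2)}$ from (2.1), we obtain

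$$-\ln Q_k(L)\le\frac23\,k(\beta\ell)^{3/2}+\alpha^2\sqrt{\ell/\beta^3}+O(\ln L).$$

Since $\ell=L/k+O(L^{-1/2})$, this is the remaining half of (5.2).
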